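\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}

\title{\bf String Loop Threshold Corrections for General\\ N=1 Toroidal Orbifolds with Discrete Wilson Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the moduli dependent one-loop gauge thresholds, universal term included, of symmetric $N=1$ heterotic orbifolds with arbitrary space group and discrete Wilson lines. The result is a finite sum of logarithms of eta and theta functions and of Green functions of modular curves. For all Abelian orbifolds with the usual Wilson lines, and for all non-Abelian orbifolds without Wilson lines, we show that nine curves suffice, all of genus zero. Their threshold differences therefore have a closed form in terms of Hauptmoduln. The eta function formula for the generalized Coxeter $\Z_8$ orbifold turns out to miss a term, which can cancel its whole linear growth at large volume. The eta function ansatz proposed for discrete Wilson lines also fails.
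\end{abstract}

\newpage

Our aim is to determine how the one-loop gauge couplings of four dimensional $N=1$ heterotic orbifolds depend on the geometric moduli, for any space group and with discrete Wilson lines switched on. This dependence comes from the $N=2$ sectors, whose twists leave a plane unrotated. It is automorphic in the moduli $T,U$ of that plane, and it is logarithmically singular where additional charged states become massless.

For a decomposable lattice without Wilson lines, the threshold difference of two gauge factors is a multiple of the Dixon--Kaplunovsky--Louis function \cite{dkl}
\begin{equation}
\cD(T,U)=-\ln\big(\kappa\,T_2|\eta(T)|^4\,U_2|\eta(U)|^4\big),\qquad
\kappa=\frac{8\pi e^{1-\gamma_E}}{3\sqrt3}.
\end{equation}
Non-decomposable Coxeter orbifolds were treated one at a time in \cite{ms,blst}, and Kokorelis \cite{kok} added the $\Z_8$ orbifold on $A_3\times A_3$. For discrete Wilson lines, duality groups were found in \cite{lt}. Klaput and Paleani \cite{kp} then evaluated a general class of lattice integrals for $\Z_N$ orbifolds. The calculations \cite{ms,blst,kok,kp} take each sector of the integrand to be a constant times a lattice sum. Bailin and Love \cite{bl} regarded the Wilson line problem as still open, and modelled its solution by eta functions.

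More is known for $N=2$ vacua. Thresholds on $K3\times T^2$ with continuous Wilson lines are known as infinite products and polylogarithm series \cite{hm,hem,st}. Borcherds \cite{bor} gave the general theory of such products, and the pole-free case in signature $(2,2)$ is studied in \cite{bie}. The universal term was analysed in \cite{kkpr1,afp1}. Orbifolds acting with a cyclic shift on $T^2$ were treated in \cite{kkpr2,afp2,aft}, where non-constant sectors and the resulting singularities already appear. One such $N=1$ model is worked out in \cite{af}.

Here we treat all 469 space groups with $N=1$ supersymmetry \cite{frtv} together, including non-Abelian point groups and roto-translations. We reduce the amplitude to a single type of integral, labelled by a finite Abelian group $H$, and evaluate it for every $H$. We then show that crystallography leaves at most ten groups $H$ in the standard classes of models. The results and their applications are given first, and the proofs afterwards.

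Below the string scale the coupling of a gauge factor $G_a$ of level $k_a$ runs as \cite{kap}
\begin{equation}
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2k_a}{g_{\rm string}^2}+b_a\ln\frac{M^2_{\rm string}}{\mu^2}+\Delta_a,
\qquad
\Delta_a=\int_\cF\frac{d^2\tau}{\tau_2}\,({\cal B}_a-b_a).
\label{rg}
\end{equation}
Here ${\cal B}_a/k_a$ is the helicity supertrace with the insertion $Q_a^2-1/(8\pi\tau_2)$, the charge $Q_a$ being rescaled to level one. Integrals over the fundamental domain $\cF$ are limits of integrals over $\cF_R=\cF\cap\{\tau_2\le R\}$. We write $q=e^{2\pi i\tau}$ and $\Delta_{aa'}=\Delta_a/k_a-\Delta_{a'}/k_{a'}$. The sign $\simeq$ means equality up to a moduli independent constant.

Let $S$ be the space group, $\Lambda$ its lattice, and $P\subset SU(3)$ its point group, which fixes no non-zero vector. The torus amplitude is $1/|P|$ times a sum over commuting pairs $g,h\in S$, taken up to conjugation by $\Lambda$ \cite{dhvw}. Pairs of translations contribute zero, and pairs whose rotations have no common fixed vector contribute a constant \cite{dkl}.

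The rotations of any other pair fix a plane $\Pi$. They generate an Abelian, hence cyclic, subgroup $C\subset SU(2)$, of order $2,3,4$ or $6$. The pair then has a unique common fixed point on $\R^6/\Pi$. In other words, it preserves a unique affine plane $\ell$ parallel to $\Pi$, its \emph{axis}. We call $\sigma=(\ell,C)$, taken modulo $\Lambda$, a \emph{stratum}. There are finitely many strata.

Let $S_\sigma$ be the Abelian group of elements of $S$ that preserve $\ell$ and have their rotation in $C$. Each $g\in S_\sigma$ translates $\ell$ by a vector $t_g$. Put
\begin{equation}
L=\Lambda\cap\Pi,\qquad M=\{t_g:g\in S_\sigma\},\qquad r=[M:L].
\end{equation}
The group $M/L$ is a quotient of $C$. Fixed tori of $C$ have $r=1$. Screw axes, with $r>1$, arise from non-decomposable lattices and from roto-translations.

The fluctuations around a classical solution with boundary conditions $(g,h)$ give a moduli independent holomorphic trace ${\rm Tr}_{g,h}$. Suppose that $g$ rotates $\Pi^\perp$ by $(v_g,-v_g)$ and shifts the gauge lattice $\Lambda_{16}$ by $V_g$, and similarly for $h$. Then (compare \cite{hem})
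\begin{equation}
{\rm Tr}_{g,h}\,O=-\frac{\varepsilon(g,h)\,e^{-2\pi iv_gu}}{\eta(\tau)^{18}\,\vartheta_1(u|\tau)^2}
\sum_{{\bf p}\in\Lambda_{16}+V_g}O\;q^{{\bf p}^2/2}\,e^{2\pi i({\bf p}-V_g/2)\cdot V_h},
\qquad u=v_g\tau+v_h .
\label{block}
\end{equation}
Here $\varepsilon$ is the discrete torsion phase, and $Q_a=\xi_a\cdot{\bf p}$ with $\xi_a^2=\frac12$. The normalization is fixed in the untwisted sector: multiplied by the number $16\sin^4\pi v_h$ of axes, (\ref{block}) is the left-moving trace times the helicity factor $2\cos2\pi v_h-2$.

We need (\ref{block}) only in the examples. The general results use three standard properties of the traces
\[
\Phi[g,h]={\rm Tr}_{g,h}\Big(Q_a^2-\frac1{8\pi\tau_2}\Big),\qquad \Psi[g,h]={\rm Tr}_{g,h}\,1 .
\]
\begin{itemize}
\item[(i)] \emph{Modular covariance.} For $\gamma\in SL(2,\Z)$ we have $\Phi[g,h](\gamma\tau)=\Phi[g^{\gamma_{11}}h^{\gamma_{21}},g^{\gamma_{12}}h^{\gamma_{22}}](\tau)$. The same holds for $\Psi$ with weight $-2$.
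\item[(ii)] \emph{Unitarity.} No power below $q^{-1}$ occurs, and $q^{-1}$ comes only from the neutral vacuum.
\item[(iii)] \emph{Discreteness of the Wilson lines.} The traces do not change when $g$ or $h$ is multiplied by a translation in some sublattice $M_0\subset L$ of finite index.
\end{itemize}
Property (iii) follows from (\ref{block}) whenever the shifts are rational and $\varepsilon$ has finite order. In two classes of models $M_0$ is given by the geometry.
\begin{itemize}
\item \emph{Class A.} The point group is arbitrary and there are no Wilson lines: the gauge embedding and the phases are defined, and level matched, on $P$. Then we take $M_0=L$.
\item \emph{Class B.} The point group is Abelian. Shifts, Wilson lines and discrete torsion are defined on the finite group $S/[S,S]$, with the usual modular invariance conditions \cite{prrv} on its generators. Then we take $M_0=L\cap[S,S]$.
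\end{itemize}

Choose an oriented basis $e_1,e_2$ of $M$ such that $N_1e_1,N_2e_2$ is a basis of $M_0$, with $N_1|N_2$. Let $T,U$ be the moduli of $\Pi/M$ in this basis. Put $N=N_2$ and
\begin{equation}
H=M/M_0=\Z_{N_1}\times\Z_{N_2},\qquad
\Gamma=\pm\big(\Gamma_0(N_1N_2)\cap\Gamma_1(N)\big).
\label{group}
\end{equation}
The classical solution for $(g,h)$ is the linear map into $\ell$ with periods $t_g=n_1e_1+n_2e_2$ and $t_h=l_1e_1+l_2e_2$. With $x=n_1+n_2U$ and $y=l_1+l_2U$, its action is
\begin{equation}
{\cal S}(n,l)=2\pi iT_1(n_1l_2-n_2l_1)+\frac{\pi T_2}{\tau_2U_2}\big(|y+\tau_1x|^2+\tau_2^2|x|^2\big).
\label{action}
\end{equation}
The stabilizer of $\ell$ in $\Lambda$ is $L$, which commutes with $g$ and $h$. So the constant mode runs over $\ell/L$, whose area is $rT_2$. The $N=2$ part of the integrand is therefore
\begin{equation}
\frac{\tau_2{\cal B}_a^{N=2}}{k_a}=\sum_\sigma\frac{r}{|P|}\,\cZ[\Phi_\sigma],\qquad
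\cZ[f]=T_2\sum_{n,l\in\Z^2}e^{-{\cal S}(n,l)}f[n,l].
\label{strata}
\end{equation}
Here $\Phi_\sigma[n,l]$ is the sum of $\Phi[g,h]$ over the finitely many pairs in $S_\sigma$ that have periods $(n,l)$ and whose rotations generate $C$. We define $\Psi_\sigma$ in the same way. By (iii), both depend only on the classes of $n$ and $l$ in $H$.

To separate the non-holomorphic term, write
\begin{equation}
\Phi_\sigma=f-\tfrac14D\Psi_\sigma,\qquad D=\frac1{2\pi i}\frac{\partial}{\partial\tau}+\frac1{2\pi\tau_2}.
\end{equation}
The operator $D$ raises the weight from $-2$ to $0$. Hence $f$ obeys (i), and it is holomorphic. Let $\cX$ be the set of matrices
\begin{equation}
X=\begin{pmatrix}m_1&-m_2\\ n_2&n_1\end{pmatrix},\qquad m_i\in N_i^{-1}\Z,\quad n_i\in\Z .
\end{equation}
Let $\cX^+$ be the subset with $\det X>0$, acting on $U$ by fractional linear maps. Write $X_m$ for the matrix with $n=0$. Define
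\begin{equation}
F_X=\frac1{|H|}\sum_{l\in H}e^{2\pi im\cdot l}f[n,l],\qquad
\Psi_X=\frac1{|H|}\sum_{l\in H}e^{2\pi im\cdot l}\,\Psi_\sigma[n,l],
\label{fourier}
\end{equation}
and set both to zero for $X\notin\cX$.

Let $c(X)$ and $\tilde c(X)$ be the coefficients of $q^{-\det X}$ in $F_X$ and $\Psi_X$, and put $b=c(0)$. Then $\sum_\sigma rb/|P|=b_a^{N=2}/k_a$. For a cusp $s=s_1/s_2$ of $\Gamma$, in lowest terms and of width $w_s$, put
\begin{equation}
\beta_s=\frac1{N^2}\sum_{z\in(N^{-1}\Z/N\Z)^2}\big[E_2F_{X(z)}\big]_{q^0},\qquad
X(z)=\begin{pmatrix}s_1z_1&s_1z_2\\ s_2z_1&s_2z_2\end{pmatrix},
\label{beta}
\end{equation}
where $E_2=1-24q-\cdots$. Only non-positive powers of $q$ enter the formulae below. By (\ref{block}), all their coefficients are found by counting gauge momenta with ${\bf p}^2\le2$.

Finally, let $G(T,z)$ be the Green function of the compact modular curve of $\Gamma$, normalized at infinity. It is harmonic in $T$ away from $z$ and $\infty$. Near $z$ it behaves as $\ln|t|^2$, where $t$ is a local coordinate vanishing at $z$. As $T_2\to\infty$ it equals $4\pi T_2+o(1)$. These conditions determine exactly one function.

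\medskip\noindent{\bf Result I.}
{\it For every space group and every gauge embedding obeying (i)--(iii),
\begin{equation}
\frac{\Delta_a}{k_a}\simeq\sum_\sigma\frac r{|P|}\,(\cI_\sigma+\cY_\sigma),
\label{main}
\end{equation}
where, away from the points $T=XU$ with $X\in\cX^+$ and $\det X\le1$,
\begin{align}
\cI_\sigma={}&b\,\cD(T,U)-\sum_{m\neq0\;{\rm mod}\;\Z^2}c(X_m)
\ln\Big|e^{\pi im_1^2U}\,\frac{\vartheta_1(m_2-m_1U|U)}{\eta(U)}\Big|^2\nonumber\\
&-\sum_{s\neq\infty}\frac{w_s}{12}(\beta_s-b)\,G(T,s)
-2\sum_{X\in\Gamma\backslash\cX^+}c(X)\,G(T,XU),
\label{I}\\
\cY_\sigma={}&\frac12\sum_{X\in\cX^+}\tilde c(X)\,\det X\;
{\cal Q}\Big(1+\frac{|T-XU|^2}{2T_2\,{\rm Im}\,XU}\Big),\qquad
{\cal Q}(z)=\frac z2\ln\frac{z+1}{z-1}-1 .
\label{Y}
\end{align}
All sums in (\ref{I}) are finite. The coefficients satisfy the sum rule
\begin{equation}
\sum_{{\rm all}\ s}w_s(\beta_s-b)+24\sum_{X\in\Gamma\backslash\cX^+}c(X)=0 .
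\label{sumrule}
\end{equation}}

The term $\cY_\sigma$ is the same for all gauge factors. It is a finite sum of the higher Green functions of \cite{gz}, one for each $\Gamma$-orbit, and it drops out of $\Delta_{aa'}$. To obtain $\Delta_{aa'}$ one uses (\ref{I}) with $f$ built from ${\rm Tr}_{g,h}(Q_a^2-Q_{a'}^2)$, which has no $q^{-1}$ term. In the standard models the function $G$ is elementary.

\medskip\noindent{\bf Result II.}
{\it In every model of class A or B, and for every stratum, $H$ is one of
\begin{equation}
1,\ \ \Z_2,\ \ \Z_3,\ \ \Z_4,\ \ \Z_6,\ \ \Z_2\times\Z_2,\ \ \Z_2\times\Z_4,\ \ \Z_2\times\Z_6,\ \ \Z_3\times\Z_3,\ \ \Z_9 .
\label{list}
\end{equation}
In the first nine cases $\Gamma=\Gamma_0(|H|)$, and in the last $\Gamma=\pm\Gamma_1(9)$. All these groups have genus zero. Hence in (\ref{I})
\begin{equation}
G(T,z)=\ln|J(T)-J(z)|^2,
\label{GJ}
\end{equation}
where $J$ is the Hauptmodul of $\Gamma$ with leading term $e^{-2\pi iT}$.}
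\medskip

With $\eta_k=\eta(kT)$, the Hauptmoduln $J_\nu$ of $\Gamma_0(\nu)$ are \cite{cn} $J_1=j$ and
\[
J_\nu=\Big(\frac{\eta_1}{\eta_\nu}\Big)^{\frac{24}{\nu-1}}\ \ (\nu=2,3,4,9),\qquad
J_6=\frac{\eta_1^5\eta_3}{\eta_2\eta_6^5},\qquad
J_8=\frac{\eta_1^4\eta_4^2}{\eta_2^2\eta_8^4},\qquad
J_{12}=\frac{\eta_1^3\eta_4\eta_6^2}{\eta_2^2\eta_3\eta_{12}^3}.
\]
For $\Gamma_1(9)$ one can take the generalized eta quotient \cite{yang}
\[
J=e^{-2\pi iT}\prod_{k\equiv\pm2,\pm4\,(9)}(1-e^{2\pi ikT})\prod_{k\equiv\pm1\,(9)}(1-e^{2\pi ikT})^{-2},\qquad k>0 .
\]

As a first application, take the standard embedding for any space group, without discrete torsion. Here $V_g=v_g\alpha$, with $\alpha$ a root orthogonal to ${\rm E}_6\times{\rm E}_8$. The sum
\[
\sum_{{\bf p}\in\Lambda_{16}}(Q_{{\rm E}_6}^2-Q_{{\rm E}_8}^2)\,q^{{\bf p}^2/2}e^{2\pi iu\,\alpha\cdot{\bf p}}=-24\,q\sin^2\pi u+\cdots
\]
is a Jacobi form of weight $10$ and index $1$ with a double zero at $u=0$. It therefore equals $-6\eta^{18}\vartheta_1(u|\tau)^2$, and every pair $(g,h)$ contributes the constant $6$. M\"obius inversion removes the condition that the pair generate $C$. For a subgroup $C'$, each pair of periods has $(|C'|/r')^2$ lifts. So for all 469 geometries
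\begin{equation}
\Delta_{{\rm E}_6}-\Delta_{{\rm E}_8}\simeq\frac6{|P|}\sum_{(\ell,C)}\ \sum_{C'\subseteq C}
\mbox{M\"ob}\Big(\frac{|C|}{|C'|}\Big)\,\frac{|C'|^2}{r'}\,\cD(T',U').
\label{standard}
\end{equation}
Primes refer to $(\ell,C')$, with $M=L$ when $C'$ is trivial.

As a check, consider the order three sector of $\Z_6$-II on $SU(6)\times SU(2)$. It has three fixed tori and six screw axes. Formula (\ref{standard}) gives $3(9-1)\cD+6(3\cD'-\cD)=18(\cD+\cD')$, where $\cD'$ belongs to a torus of one third the area. This is the result of \cite{blst}, as quoted in eq.~(1.10) of \cite{bl}.

For the other examples we need (\ref{I}) for a threshold difference with $H=\Z_p$ and $p=2$ or $3$. This special case is of the type studied in \cite{kkpr2,afp2}. Now $f[n,l]=f_{n_2l_2}$, with indices modulo $p$, and $f_{00}$ is a constant. Put
\[
A=f_{01}(i\infty),\qquad f_{10}=\sum_{k>-p}\varphi_k\,q^{k/p}.
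\]
From (\ref{fourier}) we get $b=(f_{00}+(p-1)A)/p$ and $c(X_m)=b-A$ for $m\neq0$. For $n_2\not\equiv0$ we get $c(X)=\varphi_{-p\det X}$. The cusp $0$ has $w_0=p$, $\beta_0=(b+(p-1)\varphi_0)/p$ and $J_p(0)=0$.

Left multiplication by $\left(\begin{smallmatrix}0&-1\\ p&0\end{smallmatrix}\right)$ maps the $X$ of determinant $k/p$ onto the Hecke matrices of determinant $k$ for $\Gamma_0(p)$. Therefore
\begin{align}
\cI_\sigma\simeq{}&-\ln\Big[(T_2U_2)^b\,|\eta(T)|^{4\varphi_0}|\eta(pT)|^{4(b-\varphi_0)}\,|\eta(U)|^{4A}|\eta(pU)|^{4(b-A)}\Big]\nonumber\\
&-\sum_{k=1}^{p-1}\varphi_{-k}\sum_{U'}\ln\Big|J_p(T)-J_p\Big(\frac{-1}{pU'}\Big)\Big|^4 .
\label{prime}
\end{align}
Here $U'=U$ for $k=1$, while $U'$ runs over $2U$, $U/2$, $(U+1)/2$ for $k=2$. For $p=2$ the sum rule reads $\varphi_0=A-24\varphi_{-1}$.

Consider now the $\Z_8$ orbifold of \cite{kok}, with twist $\theta$ given by $\frac18(1,-3,2)$. We allow any gauge shift $V$ and take no Wilson line. The twist is multiplication by $z$ on $\Lambda=\Z[z]/\big((z^2+1)(z^4+1)\big)$. Thus $\Lambda$ consists of the pairs $(\lambda_\parallel,\lambda_\perp)\in\Z[i]\oplus\Z[e^{2\pi i/8}]$ that have equal images in $\Z[z]/(2,z^2+1)$, and $L=2\Z[i]$. In this example $T$ denotes the modulus of $\Pi/L$, as in \cite{kok}. All complex structures are frozen, so we drop $U$ from $\cD$.

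The element $(\theta^4,\lambda)$ has its axis at $\lambda_\perp/2$ and translates it by $\lambda_\parallel$. There are sixteen axes, four for each class of $\lambda_\parallel$ modulo $L$:
\[
\begin{array}{c|c|c|c|c|c}
\lambda_\parallel&\mbox{axes}&H&\mbox{K\"ahler modulus}&U&J_2(-1/2U)\\ \hline
0&4&1&T&i&\\
1,\ i&8&\Z_2&T/2&i/2&512\\
1+i&4&\Z_2&T/2&(1+i)/2&-64
\end{array}
\]
On a screw axis $f_{00}=0$, while $f_{01}$ and $f_{10}$ are the traces for $(1,\theta^4)$ and $(\theta^4,1)$. By (\ref{block}),
\begin{equation}
A=-\frac14\sum_{{\bf p}\in\Lambda_{16},\ {\bf p}^2=2}e^{8\pi i{\bf p}\cdot V}(Q_a^2-Q_{a'}^2),\qquad
\delta\equiv\varphi_{-1}=\sum_{{\bf p}\in\Lambda_{16}+4V,\ {\bf p}^2=\frac12}(Q_a^2-Q_{a'}^2).
\label{Adelta}
\end{equation}
On a fixed torus $f$ is the constant $A+2\varphi_0$. Adding the strata, with $J_2=J_2(T/2)$, gives
\[
\Delta_{aa'}\simeq\tfrac12(A+2\varphi_0)\cD(T)+3\big[\varphi_0\cD(T/2)+(\tfrac12A-\varphi_0)\cD(T)\big]
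-\delta\ln\big|(J_2-512)^2(J_2+64)\big|^4 .
\]
Since $j=(J_2+256)^3/J_2^2$, the polynomial here equals $J_2^2\,(j-1728)$. By the sum rule the terms in $\cD(T)$ cancel, and we obtain
\begin{equation}
\Delta_{aa'}\simeq-b_{aa'}^{N=2}\ln\Big(T_2\Big|\eta\Big(\frac T2\Big)\Big|^4\Big)
-\delta\ln\Big|j\Big(\frac T2\Big)-1728\Big|^4,\qquad b^{N=2}_{aa'}=3A-24\delta .
\label{z8}
\end{equation}
The first term is the result of \cite{kok}. That result holds exactly when $\delta=0$, as it does for ${\rm E}_6$ and ${\rm E}_8$ in the standard embedding.

Formula (\ref{z8}) can be checked without using strata. The $(1,\theta^4)$ lattice sum of \cite{kok} is the Narain sum with moduli $(T/2,U)$, evaluated at $2\tau$. Changing variable to $2\tau$ and folding back to $\cF$ multiplies this Narain sum by
\[
f_{01}\Big(\frac\tau2\Big)+f_{01}\Big(\frac{\tau+1}2\Big)+f_{01}\Big(\frac{-1}{2\tau}\Big)=3A-24\delta+\delta\,(j-744).
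\]
The level one integrals of \cite{dkl,hm} then give (\ref{z8}) again.

The second term does occur for non-Abelian factors. Take $V=\frac18(1,1,2,2,2,0,0,0)(0^8)$. It has the same length as the twist vector, so it is level matched. The unbroken group is $SU(2)\times SU(7)\times U(1)\times{\rm E}_8$. The $SU(2)$ root is $\alpha=(1,-1,0^6)$, and $4V\equiv\alpha/2$ modulo $\Lambda_{16}$. The factor $SU(7)$ lies in the ${\rm E}_7$ orthogonal to $\alpha$.

Decomposing ${\rm E}_8$ under $SU(2)\times{\rm E}_7$ in (\ref{Adelta}) gives $A=-\frac14[(2-28)-(18-12)]=8$ and $\delta=\frac12$. Hence $b^{N=2}_{aa'}=12$. In terms of the Eisenstein series, $j-1728=E_6^2/\eta^{24}$, so
\begin{equation}
\Delta_{SU(2)}-\Delta_{SU(7)}\simeq-\ln\big(T_2^{12}\,|E_6(T/2)|^4\big).
\label{su7}
\end{equation}
The eta function has cancelled. The formula of \cite{kok} would grow as $2\pi T_2$, whereas (\ref{su7}) is only logarithmic at large volume and diverges at $T=2i$.

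For an example with a Wilson line, take the same twist on the decomposable lattice $SO(9)\times SO(5)$, one of the cases studied in \cite{bl}. Use the standard shift and the order two Wilson line $W=(0^8)(1,0^7)$ in the fixed plane. It breaks the hidden ${\rm E}_8$ to $SO(16)$. The sixteen axes are fixed tori with $M=\Z[i]$, $M_0=(1+i)\Z[i]$ and $U=(1+i)/2$.

For the insertion $Q^2_{SO(16)}-Q^2_{{\rm E}_6}$, formula (\ref{block}) gives $f_{00}=3\cdot(-6)$. The pairs $(1,\theta^4W)$, $(\theta^4,W)$ and $(\theta^4,\theta^4W)$ contribute $2$, $-6$ and $-6$ to $A$. The only pole comes from the sixteen vectors with ${\bf p}^2=1$ in the sector $(W,\theta^4)$, and it has $\varphi_{-1}=-\frac14$. So $A=-10$, $b=-14$ and $\varphi_0=-4$. With total weight $16/8$, (\ref{prime}) yields
\begin{equation}
\Delta_{SO(16)}-\Delta_{{\rm E}_6}\simeq\ln\Big(T_2^{28}\,|\eta(T)|^{32}\,|\eta(2T)|^{80}\,|J_2(T)+64|^2\Big).
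\label{wl}
\end{equation}
This diverges at $T=(1+i)/2$. Eta functions have no zeros or poles in the upper half plane, so no expression of the form proposed in \cite{bl} equals (\ref{wl}). An integrand made of constants times lattice sums, as in \cite{kp}, cannot produce this divergence either.

These terms also affect unification. Put $b_{aa'}=b_a/k_a-b_{a'}/k_{a'}$ and assume that it is non-zero. By (\ref{rg}), $k_ag_a^2$ and $k_{a'}g_{a'}^2$ meet at $M_X=M_{\rm string}\exp(\Delta_{aa'}/2b_{aa'})$. On $A_3\times A_3$ this gives, up to a constant factor,
\begin{equation}
M_X\propto M_{\rm string}\Big[\big(T_2|\eta(T/2)|^4\big)^{b_{aa'}^{N=2}}\,\big|j(T/2)-1728\big|^{4\delta}\Big]^{-1/(2b_{aa'})}.
\end{equation}
Its exponential dependence on the volume is governed by $b^{N=2}_{aa'}-24\delta$, and not by $b^{N=2}_{aa'}$ alone.

We turn to the proof of Result I. By (\ref{strata}), equation (\ref{main}) holds with
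\[
\cI=\int_\cF\frac{d^2\tau}{\tau_2^2}\big(\cZ[f]-b\tau_2\big),\qquad
\cY=-\frac14\int_\cF\frac{d^2\tau}{\tau_2^2}\,\cZ[D\Psi_\sigma].
\]
We fix $U$ and identify these functions of $T$ from their symmetry, singularities, Laplace equation and behaviour at the cusps. This strategy is familiar at level one \cite{dkl,kkpr1}.

\smallskip\noindent
$a.$) \emph{Symmetry.} The Fourier transform of $T_2e^{-{\cal S}}$ in $l\in\R^2$, with kernel $e^{-2\pi im\cdot l}$, is a Gaussian integral. It equals
\begin{equation}
K_X=\tau_2\,q^{\det X}e^{-\pi\tau_2\rho_X},\qquad
\rho_X=\frac{|T(n_2U+n_1)-(m_1U-m_2)|^2}{T_2U_2}.
\end{equation}
Poisson resummation thus gives $\cZ[f]=\sum_XF_XK_X$ and $\cZ[D\Psi_\sigma]=\sum_X(D\Psi_X)K_X$. Property (i) gives $F_{-X}=F_X$ and $F_X(\tau+1)=e^{-2\pi i\det X}F_X(\tau)$, and likewise for $\Psi_X$.

For $\gamma\in SL(2,\R)$ we have $\rho_{\gamma X}(\gamma T)=\rho_X(T)$. Left multiplication by $\Gamma_0(N_1N_2)\cap\Gamma_1(N)$ preserves each $m_i$ modulo $1$ and each $n_i$ modulo $N_i$. It therefore preserves $F_X$ and $\Psi_X$. So $\cI$ and $\cY$ are $\Gamma$-invariant.

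By (ii), $c(X)$ and $\tilde c(X)$ vanish for $\det X>1$. The remaining $X\in\cX^+$ form finitely many $\Gamma$-orbits, because $NX$ is integral and has bounded positive determinant.

\smallskip\noindent
$b.$) \emph{Singularities.} The region $\tau_2\le1$ of $\cF$ contributes smooth functions of $T$. After the $\tau_1$ integration, the region $\tau_2>1$ contributes
\begin{equation}
\sum_{X\neq0}c(X)\int_1^\infty\frac{d\tau_2}{\tau_2}\,e^{-\pi\tau_2\rho_X},\qquad
\frac14\sum_X\tilde c(X)\int_1^\infty\frac{d\tau_2}{\tau_2}\Big(\det X-\frac1{2\pi\tau_2}\Big)e^{-\pi\tau_2\rho_X}
\label{strip}
\end{equation}
to $\cI$ and $\cY$ respectively. The quadratic form
\[
\rho_X+2\det X=\frac{|m_2-m_1U+T_1x|^2+T_2^2|x|^2}{T_2U_2}
\]
is positive definite, and it exceeds $\rho_X$ by at most $2$ on the terms that occur. The coefficients are $O(e^{\epsilon|\det X|})$ for every $\epsilon>0$, since the $q$-series converge for all $\tau_2>0$. So, after finitely many terms are removed, the sums converge locally uniformly with all their derivatives.

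For $X\neq0$, $\rho_X$ vanishes only if $\det X>0$ and $T=XU$. Near such a point the corresponding terms of (\ref{strip}) are, up to smooth functions,
\begin{equation}
-c(X)\ln|T-XU|^2,\qquad -\tfrac14\,\tilde c(X)\big(\det X+\tfrac12\rho_X\big)\ln\rho_X .
\label{sing}
\end{equation}

\smallskip\noindent
$c.$) \emph{Laplace equation.} Let $\nabla_T^2=T_2^2(\partial_{T_1}^2+\partial_{T_2}^2)$. Direct differentiation gives $\nabla_T^2\rho_X=2(\rho_X+2\det X)$ and $|\nabla_T\rho_X|^2=\rho_X(\rho_X+4\det X)$. Hence
\[
\nabla_T^2K_X=\big[\pi^2\tau_2^2\rho_X(\rho_X+4\det X)-2\pi\tau_2(\rho_X+2\det X)\big]K_X=\nabla_\tau^2K_X .
\]
Moreover $\nabla^2_\tau F_X=0$ and $\nabla_\tau^2D\Psi_X=2D\Psi_X$.

Apply Green's identity on $\cF_R$. Edges identified by $SL(2,\Z)$ cancel, because this group permutes the functions $f[n,l]$, $\Psi_\sigma[n,l]$ and their lattice sums in the same way. For $\cI$ the top edge gives
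\[
\sum_X\int d\tau_1\,\big(F_X\,\partial_{\tau_2}K_X-K_X\,\partial_{\tau_2}F_X\big)\Big|_{\tau_2=R}.
\]
The term $X=0$ equals $b$. Away from the singular points, the other terms vanish as $R\to\infty$. With $D\Psi_X$ in place of $F_X$, the term $X=0$ is $O(1/R)$. Thus
\begin{equation}
\nabla_T^2\cI=b,\qquad \nabla_T^2\cY=2\cY .
\label{lap}
\end{equation}

\smallskip\noindent
$d.$) \emph{Cusps.} Choose $\gamma\in SL(2,\Z)$ with first column $(s_1,s_2)$, and put $T=\gamma T'$. Then $\cZ[f]=\sum_XF_{\gamma X}K_X(T')$. As a function of $X$, $F_{\gamma X}$ is supported on matrices with entries in $N^{-1}\Z$, and it has period $N$ in each entry. Undoing the Poisson resummation gives
\[
\cZ[f]=T_2'\sum_{n,l\in N^{-1}\Z^2}e^{-{\cal S}(n,l)}f'[n,l],\qquad
f'[n,l]=\frac1{N^2}\sum_{m\in(N^{-1}\Z/N\Z)^2}e^{-2\pi im\cdot l}F_{\gamma X},
\]
with ${\cal S}$ evaluated at $T'$. We let $T_2'\to\infty$ and split the sum into three parts.

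\emph{Terms with $n\neq0$.} By (\ref{action}) these decay exponentially in $T_2'\tau_2$, while $f'=O(e^{2\pi\tau_2})$ on $\cF$. Their integral tends to zero.

\emph{The term $n=l=0$.} The function $f'[0,0]$ is the limit of $\cZ[f]/T_2'$ at fixed $\tau$, so it is $SL(2,\Z)$-invariant. For a modular function $\phi$ holomorphic in the upper half plane, $\int_\cF\phi\,d^2\tau/\tau_2^2=\frac\pi3[E_2\phi]_{q^0}$ \cite{lnsw}. By (\ref{beta}), this term contributes $\frac\pi3\beta_sT_2'$.

\emph{Terms with $n=0$ and $l\neq0$.} These are exponentially small for $\tau_2\le1$. The function $f'[0,l]$ contains only integer powers of $q$, so for $\tau_2>1$ only its constant term $f'_0(l)$ survives. Up to $o(1)$, and including the subtraction, we are left with
\begin{equation}
\lim_{R\to\infty}\bigg[\int_0^R\frac{T_2'\,d\tau_2}{\tau_2^2}\sum_{l\neq0}f_0'(l)\,e^{-\pi T_2'|y|^2/(\tau_2U_2)}
-b\int_{\cF_R}\frac{d^2\tau}{\tau_2}\bigg].
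\label{deg}
\end{equation}
The first integral depends on $R$ and $T_2'$ only through $R/T_2'$. The second is $\ln R$ plus a constant. Hence
\begin{equation}
\cI=\frac\pi3\,\beta_sT_2'-b\ln T_2'+C_s(U)+o(1).
\label{cusp}
\end{equation}

At $s=\infty$ we have $l\in\Z^2$ and $f_0'(l)=\sum_{m\;{\rm mod}\;\Z^2}c(X_m)e^{-2\pi im\cdot l}$. The term $m=0$ is the degenerate orbit of \cite{dkl}, and it contributes $-b\ln(\kappa T_2U_2|\eta(U)|^4)$ to (\ref{deg}). The other terms are given by Kronecker's second limit formula \cite{sie},
\[
\frac{U_2}\pi\sum_{l\neq0}\frac{e^{-2\pi im\cdot l}}{|l_1+l_2U|^2}
=-\ln\Big|e^{\pi im_1^2U}\,\frac{\vartheta_1(m_2-m_1U|U)}{\eta(U)}\Big|^2 .
\]
The same splitting applies to $\cY$. There the third part has an extra factor $1/\tau_2$ and is $O(1/T_2')$. So $\cY=O(T_2')$ at every cusp.

\smallskip\noindent
$e.$) \emph{Uniqueness.} Let ${\cal R}$ be $\cI$ minus the right side of (\ref{I}). Since $\nabla_T^2\cD=1$, equation (\ref{lap}) shows that ${\cal R}$ is harmonic away from the points $XU$.

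Suppose that the stabilizer of $T_0=XU$ in $\Gamma$ has order $2e$. Then $2e$ matrices of the orbit $\Gamma X$ send $U$ to $T_0$, while $G(T,T_0)\sim e\ln|T-T_0|^2$. So the singularities (\ref{sing}) cancel in ${\cal R}$.

At a cusp $s\neq\infty$ we have $G(T,s)=-4\pi T_2'/w_s+O(1)$ and $\cD=\frac\pi3T_2'-\ln T_2'+O(1)$. By (\ref{cusp}), ${\cal R}$ is bounded there. It therefore extends harmonically to the whole curve except $\infty$.

At $\infty$, step $d$ shows that ${\cal R}$ equals $\frac\pi3T_2$ times the left side of (\ref{sumrule}), plus $o(1)$. The flux of ${\cal R}$ around its only puncture must vanish, which proves (\ref{sumrule}). Then ${\cal R}$ is harmonic on a compact curve and vanishes at $\infty$. So ${\cal R}=0$, which is (\ref{I}).

Now let ${\cal R}'$ be $\cY$ minus the right side of (\ref{Y}). The function ${\cal Q}>0$ is the Legendre function $Q_1$. Its argument in (\ref{Y}) is $\cosh d(T,XU)=1+\rho_X/(2\det X)$, where $d$ is the hyperbolic distance. Away from the orbit of $z$, the series $\sum_{\gamma\in SL(2,\Z)}{\cal Q}(\cosh d(T,\gamma z))$ converges locally uniformly and tends to zero at the cusp, and each of its terms satisfies $\nabla_T^2{\cal Q}=2{\cal Q}$ \cite[Ch.~II, \S2]{gz}. The series (\ref{Y}) is dominated by finitely many such series, and its singular terms are exactly those of (\ref{sing}).

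So ${\cal R}'$ is smooth and $\Gamma$-invariant. It obeys $\nabla_T^2{\cal R}'=2{\cal R}'$ and is $O(T_2')$ at the cusps. The real analytic Eisenstein series $E(T,2)$ of $SL(2,\Z)$ obeys the same equation and grows as $T_2'^{\,2}$. For every $\epsilon>0$, the function $\epsilon E(T,2)\pm{\rm Re}\,{\cal R}'$ therefore attains a minimum. Its Laplacian, and hence its value, is non-negative there. Letting $\epsilon\to0$ gives ${\rm Re}\,{\cal R}'=0$, and the same argument applies to the imaginary part. This proves (\ref{Y}) and completes Result I.

It remains to prove Result II. In class A the group $H=M/L$ is a quotient of $C$, so it is cyclic of order $1,2,3,4$ or $6$.

In class B the point group is Abelian, so it preserves $\Pi$. It acts there through a cyclic group generated by a rotation $\omega\neq1$, of order $n'=2,3,4$ or $6$. Choose $g'\in S$ whose rotation acts as $\omega$ on $\Pi$. Choose $g\in S_\sigma$ whose rotation $\theta$ generates $C$, and now write $n=|C|$. Let ${\rm Cyc}_k$ be the $k$-th cyclotomic polynomial, and put
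\[
\epsilon_k={\rm Cyc}_k(1)=2,\ 3,\ 2,\ 1\qquad\mbox{for}\quad k=2,\ 3,\ 4,\ 6 .
\]

The commutator of $g'$ with a translation $\lambda\in L$ is $(\omega-1)\lambda$. Hence $L/M_0$ is a quotient of
\begin{equation}
L/(1-\omega)L=\Z_2\times\Z_2,\ \ \Z_3,\ \ \Z_2,\ \ 1\qquad\mbox{for}\quad n'=2,\ 3,\ 4,\ 6,
\label{W}
\end{equation}
and it is annihilated by $\epsilon_{n'}$.

The commutator of $g'$ with $g$ is a lattice vector in $[S,S]$ whose component along $\Pi$ is $(\omega-1)t_g$. The operator ${\rm Cyc}_n(\theta)$ preserves $[S,S]$, annihilates $\Pi^\perp$, and acts on $\Pi$ as $\epsilon_n$. Applying it to this commutator gives $\epsilon_n(\omega-1)t_g\in M_0$. Now $M_0$ is $\omega$-invariant and $\epsilon_{n'}\in(1-\omega)\Z[\omega]$, so $\epsilon_n\epsilon_{n'}t_g\in M_0$. Since $M=L+\Z t_g$, the number $\epsilon_n\epsilon_{n'}$ annihilates $H$.

We also know that $H$ has at most two generators, and that its quotient by $L/M_0$ is cyclic of order dividing $n$. There are three cases.
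\begin{itemize}
\item If $n'\neq3$, the exponent of $H$ divides $4$ or $6$. The subgroup $L/M_0$ is annihilated by $2$, so the $3$-part of $H$ is cyclic and $H\neq\Z_4\times\Z_4$. This leaves the first eight groups of (\ref{list}).
\item If $n'=3$ and $n=2$ or $4$, the exponent divides $6$. The $2$-part is cyclic and the $3$-part has order at most $3$. So $H\subset\Z_6$.
\item If $n'=3$ and $n=3$ or $6$, the exponent divides $9$ and $|H|$ divides $3n$. So $H$ is $1$, $\Z_3$, $\Z_3\times\Z_3$ or $\Z_9$.
\end{itemize}
For $N=1,2,3,4,6$ the only units modulo $N$ are $\pm1$, so (\ref{group}) reduces to $\Gamma_0(|H|)$. The groups $\Gamma_0(\nu)$ with $\nu=1,2,3,4,6,8,9,12$, and the group $\Gamma_1(9)$, have genus zero \cite{cn,yang}. The right side of (\ref{GJ}) then has the defining properties of $G$. This proves Result II.

We have not computed the moduli independent constants, and we have not treated asymmetric orbifolds or continuous Wilson lines. Outside classes A and B, Result I still holds, but we make no claim about the genus of the curve. Class B contains the $\Z_N$ and $\Z_N\times\Z_M$ orbifolds with shifts and discrete Wilson lines that are used in model building. In these models, a finite count of light states in (\ref{I}) gives the exact moduli dependence of the one-loop unification conditions.

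\begin{thebibliography}{99}\small
\bibitem{dkl} L.~Dixon, V.~Kaplunovsky and J.~Louis, Nucl. Phys. B355 (1991) 649.
\bibitem{ms} P.~Mayr and S.~Stieberger, Nucl. Phys. B407 (1993) 725, hep-th/9303017.
\bibitem{blst} D.~Bailin, A.~Love, W.~Sabra and S.~Thomas, Mod. Phys. Lett. A9 (1994) 67.
\bibitem{kok} C.~Kokorelis, \emph{String loop threshold corrections for N=1 generalized Coxeter orbifolds}, hep-th/0001217.
\bibitem{lt} A.~Love and S.~Todd, \emph{Modular symmetries of threshold corrections for Abelian orbifolds with discrete Wilson lines}, hep-th/9606161.
\bibitem{kp} M.~Klaput and C.~Paleani, \emph{The computation of one-loop heterotic string threshold corrections for general orbifold models with discrete Wilson lines}, arXiv:1001.1480.
\bibitem{bl} D.~Bailin and A.~Love, \emph{Reduced modular symmetries of threshold corrections and gauge coupling unification}, arXiv:1412.7327.
\bibitem{hm} J.~Harvey and G.~Moore, Nucl. Phys. B463 (1996) 315, hep-th/9510182.
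\bibitem{hem} M.~Henningson and G.~Moore, \emph{Threshold corrections in $K3\times T2$ heterotic string compactifications}, hep-th/9608145.
\bibitem{st} S.~Stieberger, Nucl. Phys. B541 (1999) 109, hep-th/9807124.
\bibitem{bor} R.~Borcherds, Invent. Math. 132 (1998) 491.
\bibitem{bie} P.~Bieker, \emph{Invariants for the Weil representation and modular units for orthogonal groups of signature (2,2)}, arXiv:2108.08107.
\bibitem{kkpr1} E.~Kiritsis, C.~Kounnas, P.~M.~Petropoulos and J.~Rizos, Nucl. Phys. B483 (1997) 141, hep-th/9608034.
\bibitem{afp1} C.~Angelantonj, I.~Florakis and B.~Pioline, JHEP 06 (2012) 070, arXiv:1203.0566.
\bibitem{kkpr2} E.~Kiritsis, C.~Kounnas, P.~M.~Petropoulos and J.~Rizos, \emph{String threshold corrections in models with spontaneously broken supersymmetry}, hep-th/9807067.
\bibitem{afp2} C.~Angelantonj, I.~Florakis and B.~Pioline, JHEP 07 (2013) 181, arXiv:1304.4271; Nucl. Phys. B897 (2015) 781, arXiv:1502.00007.
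\bibitem{aft} C.~Angelantonj, I.~Florakis and M.~Tsulaia, Nucl. Phys. B900 (2015) 170, arXiv:1509.00027.
\bibitem{af} C.~Angelantonj and I.~Florakis, \emph{GUT scale unification in heterotic strings}, arXiv:1812.06915.
\bibitem{frtv} M.~Fischer, M.~Ratz, J.~Torrado and P.~Vaudrevange, JHEP 01 (2013) 084, arXiv:1209.3906.
\bibitem{kap} V.~Kaplunovsky, Nucl. Phys. B307 (1988) 145, hep-th/9205068.
\bibitem{dhvw} L.~Dixon, J.~Harvey, C.~Vafa and E.~Witten, Nucl. Phys. B261 (1985) 678; B274 (1986) 285.
\bibitem{prrv} F.~Pl\"oger, S.~Ramos-S\'anchez, M.~Ratz and P.~Vaudrevange, \emph{Mirage torsion}, hep-th/0702176, eqs.~(7) and (41).
\bibitem{gz} B.~Gross and D.~Zagier, Invent. Math. 84 (1986) 225.
\bibitem{cn} J.~Conway and S.~Norton, Bull. London Math. Soc. 11 (1979) 308.
\bibitem{yang} Y.~Yang, Bull. London Math. Soc. 36 (2004) 671.
\bibitem{lnsw} W.~Lerche, B.~Nilsson, A.~Schellekens and N.~Warner, Nucl. Phys. B299 (1988) 91.
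\bibitem{sie} C.~L.~Siegel, \emph{Lectures on Advanced Analytic Number Theory}, Tata Institute, 1961, Ch.~I.
\end{thebibliography}

\end{document}
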